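\documentclass[a4paper,12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsfonts,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\def\Ad{\operatorname{Ad}}
\def\ad{\operatorname{ad}}
\def\im{\operatorname{im}}
\def\Ind{\operatorname{Ind}}
\def\Re{\operatorname{Re}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cZ}{\mathcal{Z}}

\begin{document}

\title[Casselman's comparison theorem]{A short proof of Casselman's comparison theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Casselman's comparison theorem says that a Casselman--Wallach representation $V$ of a real linear reductive group
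has the same $\fn$-homology as its Harish-Chandra module $V_K$, where $\fn$ is the nilradical of a minimal
parabolic subalgebra. We derive it from one elementary estimate for averages over the unipotent radical. The
argument takes place in $V$ itself and needs no Bruhat filtration, distribution theory or spectral sequence. It
also shows that $\fn^kV$ is closed, with $V/\fn^kV\cong V_K/\fn^kV_K$, and it extends to all real parabolic
subgroups.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

Fix a real linear reductive group $G$ with a maximal compact subgroup $K$. A Harish-Chandra module, that is, a
finitely generated admissible $(\fg,K)$-module, can be completed to a representation of $G$ in several ways, and one
wants to know which of its invariants survive completion. Here we consider the smooth completion. By a
{\it Casselman--Wallach representation} we mean a smooth Fr\'echet representation $V$ of moderate growth whose
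subspace $V_K$ of $K$-finite vectors is a Harish-Chandra module (\cite{Casselman}, \cite{Wallach2},
\cite{Bernstein-Krotz}). The subspace $V_K$ is dense in $V$.

Take a minimal parabolic subgroup $P=MAN$. We give a new proof of Casselman's comparison theorem: for every
Casselman--Wallach representation $V$, the natural maps
\[H_i(\fn,V_K)\longrightarrow H_i(\fn,V)\qquad(i\geq0)\]
are isomorphisms (Theorem \ref{T:comparison}). We also recover the companion results of Li, Liu and Yu
\cite{Li-Liu-Yu}: the closedness of $\fn^kV$, the isomorphism $V_K/\fn^kV_K\cong V/\fn^kV$, and the comparison of
the cohomology of the duals.

The plan is to show that $V/V_K$ has no $\fn$-homology. Automatic continuity gives exact sequences
\[0\longrightarrow\fn^kV_K\longrightarrow\overline{\fn^kV}\longrightarrow V/V_K\longrightarrow0,\]
and the Artin--Rees lemma implies that their connecting maps vanish. So it is enough to see that
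$H_i(\fn,\overline{\fn^kV})\to H_i(\fn,V)$ is zero for large $k$. Let $a_t=\exp(th)$ be a one-parameter subgroup of
$A$ contracting $N$. By the Casselman--Osborne lemma, a nonzero polynomial in $h$ annihilates the target of this map.
We prove that the same polynomial is surjective on the source. Formally, the inverse of $\lambda-h$ is
$\int_0^\infty e^{-\lambda t}a_t\,dt$, which may diverge. But $N$ acts trivially on homology, so we are free to
insert an average $\pi(\phi)$ over $N$ and use
\[\int_0^\infty e^{-\lambda t}\,\pi(\phi)a_tv\,dt\]
instead. For $v\in\fn^kV$ and $k$ large, this integral converges in the smooth topology, by the
Poincar\'e--Birkhoff--Witt theorem and integration by parts.

Casselman did not publish his proof. Hecht and Taylor \cite{Hecht-Taylor2} deduced the theorem from its analogue for
minimal globalizations (\cite{Hecht-Taylor1}; see also \cite{Bunke-Olbrich}). The proof in \cite{Li-Liu-Yu} resolves
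$V$ by principal series, filters their duals by Bruhat cells and transversal degree following
\cite{Casselman-Hecht-Milicic}, extends $\fn$-nilpotent distributions from the cells by a result of Abe \cite{Abe},
and compares cohomology cell by cell. Xiao and Yu \cite{Xiao-Yu} recently treated all real parabolic subgroups by
combining such filtrations with the results of Chan, Wu, Yu and Zhang \cite{Chan-Wu-Yu-Zhang} on the subspaces
$\overline{\fn^kV}$. They also report different proofs by H.~Xue, which we have not seen. In the present proof, the
reduction to principal series and all the analysis on the flag variety are replaced by Lemma \ref{L:decay} and
Proposition \ref{P:surjective}. The only deep input is the Casselman--Wallach theorem, on which \cite{Li-Liu-Yu} and
\cite{Xiao-Yu} depend as well.

Several ingredients are borrowed. Nothing in \S\ref{S:classical} is new; for this use of the Artin--Rees lemma compare
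\cite[\S2]{Hecht-Schmid} and \cite[\S2.1]{Xiao-Yu}. The operators $\pi(\phi)a_t$ are modelled on those in Jacquet's
lemma for $p$-adic groups \cite[\S\S3--4]{Casselman-notes}, and similar averages appear in the study of horocycle
flows (\cite{Burger}, \cite{Flaminio-Forni}). Our passage from $\fn^kV$ to its closure is a form of the differential
equation method for asymptotic expansions of matrix coefficients \cite[\S4.4]{Wallach1}. A relative of Proposition
\ref{P:surjective} is the result of \cite{Chan-Wu-Yu-Zhang} that $\fn W$ is dense in
$W=\bigcap_k\overline{\fn^kV}$. For homology we need an equality in place of density.

\smallskip

\noindent\textbf{Notation and conventions.} Gothic letters denote complexified Lie algebras, and a subscript $0$
marks the real form. We write $\cU(\cdot)$ for an enveloping algebra and $\cZ(\cdot)$ for its center. We take
$M=P\cap K$, and $\bar\fp$ is the parabolic subalgebra opposite to $\fp$, so that $\fg=\fn\oplus\bar\fp$. Fix
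$h\in\fa_0$ such that the eigenvalues of $\ad h$ on $\fn$ are $\leq-1$. Its eigenvalues on $\bar\fp$ are then
$\geq0$. Put $a_t=\exp(th)$.

For an $\fn$-module $X$, the subspace $\fn^kX$ is the algebraic span of the vectors $\xi_1\cdots\xi_kx$ with
$\xi_j\in\fn$ and $x\in X$. The Koszul complex $C_i(X)=\bigwedge^i\fn\otimes X$ has cycles $Z_i(X)$, boundaries
$B_i(X)$ and homology $H_i(X)=H_i(\fn,X)$. Tensor products carry the diagonal action. The differential $\partial$
commutes with $\fn$, and with $\fp$ or $P$ when these act on $X$. Cartan's homotopy formula gives
\begin{equation}\label{Eq:Cartan}\fn Z_i(X)\subset B_i(X).\end{equation}

\section{Classical results on Harish-Chandra modules}\label{S:classical}

In this section we state the results that we quote and draw their standard consequences. Throughout the paper $V$
is a Casselman--Wallach representation of $G$. The tensor product of $V$ with a finite-dimensional representation of
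$G$ is another one, and so is the smooth induction $\Ind_P^G\sigma$ of a finite-dimensional representation $\sigma$
of $P$.

\smallskip

\noindent\textbf{(A) The Casselman--Wallach theorem} (\cite{Casselman}, \cite[Chapter 11]{Wallach2}). The functor
$V\mapsto V_K$ is an equivalence from Casselman--Wallach representations to Harish-Chandra modules, and morphisms of
Casselman--Wallach representations have closed image.

Since every Harish-Chandra module has a Hilbert globalization, $V$ is therefore the space of smooth vectors of a
continuous representation on a Hilbert space. Its topology is given by the seminorms $v\mapsto\|Dv\|$ with
$D\in\cU(\fg)$.

\smallskip

\noindent\textbf{(B) Finite generation} (\cite{Casselman-Osborne2}). A Harish-Chandra module is finitely generated
over $\cU(\fn)$.

\smallskip

\noindent\textbf{(C) The Casselman--Osborne lemma} (\cite{Casselman-Osborne1}). Define
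$\gamma:\cZ(\fg)\to\cZ(\fm+\fa)$ by $z-\gamma(z)\in\fn\,\cU(\fg)$. For any $\fg$-module $X$, the elements $z$ and
$\gamma(z)$ act in the same way on $H_i(X)$. (This is clear for $i=0$, and follows for all $i$ from a
$\cU(\fg)$-free resolution.)

\smallskip

\noindent\textbf{(D) The Artin--Rees lemma} (\cite{McConnell}, \cite[\S4.2]{McConnell-Robson}). Let $\fu$ be an ideal
of $\fn$, let $X$ be a finitely generated $\cU(\fn)$-module, and let $Z$ be a submodule. Then
$Z\cap\fu^kX\subset\fu Z$ for large $k$. Until \S\ref{SS:general} we need only $\fu=\fn$.

\begin{lemma}\label{L:polynomial}
Each of the spaces $H_i(V)$ and $V/\fn^kV$ is annihilated by a nonzero polynomial in $h$.
\end{lemma}

\begin{proof}
An ideal $I$ of finite codimension in $\cZ(\fg)$ annihilates $V_K$, hence $V$. By Harish-Chandra's isomorphism,
$\cZ(\fm+\fa)$ is a finite module over $\gamma(\cZ(\fg))$. So the ideal generated by $\gamma(I)$ has finite
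codimension and contains a nonzero polynomial in $h$. By (C), this polynomial annihilates $H_i(V)$. The second case
follows because $\fn^jV/\fn^{j+1}V$ is a quotient of the $\fa$-module $\fn^{\otimes j}\otimes H_0(V)$.
\end{proof}

Next is Casselman's automatic continuity theorem, with its usual proof (cf.\ \cite[Theorem 11.4]{Bernstein-Krotz}).

\begin{lemma}\label{L:continuity}
For each $k\geq0$, the map $V_K/\fn^kV_K\to V/\overline{\fn^kV}$ is bijective.
\end{lemma}

\begin{proof}
By (B), the $(\fp,M)$-module $\sigma=V_K/\fn^kV_K$ is finite-dimensional. The map has dense image in a Hausdorff
space, so it is onto. As $AN$ is simply connected, $\sigma$ is a representation of $P$. Frobenius reciprocity gives a
$(\fg,K)$-map $V_K\to(\Ind_P^G\sigma)_K$ whose composite with evaluation at $1\in G$ is the projection
$V_K\to\sigma$. By (A), the projection thus extends to a continuous $\fn$-map $V\to\sigma$. This extension vanishes
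on $\overline{\fn^kV}$, which proves injectivity.
\end{proof}

Let $F$ and $X$ be $\fn$-modules with $\fn^dF=0$. The identity $f\otimes\xi x=\xi(f\otimes x)-\xi f\otimes x$ and
induction on $k+d$ show that
\begin{equation}\label{Eq:tensor}F\otimes\fn^{k+d}X\subset\fn^k(F\otimes X).\end{equation}
This applies to $F=\bigwedge^i\fn$, for a suitable $d$.

\begin{lemma}\label{L:algebraic}
If $X$ is a finitely generated $\cU(\fn)$-module, then the map $H_i(\fn^lX)\to H_i(X)$ is zero for large $l$.
\end{lemma}

\begin{proof}
The module $C_i(X)$ has a finite filtration with quotients isomorphic to $X$, so it is finitely generated. For large
$k$, we get from \eqref{Eq:tensor}, (D) and \eqref{Eq:Cartan} that
\[Z_i(\fn^{k+d}X)\subset Z_i(X)\cap\fn^kC_i(X)\subset\fn Z_i(X)\subset B_i(X).\qedhere\]
\end{proof}

\section{Averages over the unipotent radical}\label{S:average}

In this section we prove the smooth counterpart of Lemma \ref{L:algebraic}. Let $(\pi,E)$ be a Casselman--Wallach
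representation, with a Hilbert norm as in (A). The operator norm of $\pi(g)$ is locally bounded and submultiplicative
in $g$. So we may fix $c\in\mathbb R$ such that $\|\pi(a_t)\|=O(e^{ct})$ for $t\geq0$. For $\phi\in C_c^\infty(N)$ put
\[\pi(\phi)v=\int_N\phi(n)\,nv\,dn\qquad(v\in E),\]
where $dn$ is a Haar measure. This operator is continuous on $E$ and bounded for the Hilbert norm. Integration by
parts shows that for each $S\in\cU(\fn)$ there is $\phi_S\in C_c^\infty(N)$ with $\pi(\phi)S=\pi(\phi_S)$.

\begin{lemma}\label{L:decay}
Let $k\geq0$, $v\in\fn^kE$ and $\phi\in C_c^\infty(N)$. Then for every $D\in\cU(\fg)$,
\[\|D\,\pi(\phi)a_tv\|=O(e^{(c-k)t})\qquad(t\geq0).\]
\end{lemma}

\begin{proof}
We may assume that $v=Su$, where $u\in E$ and $S$ is a product of $k$ eigenvectors of $\ad h$ in $\fn$. Then
$\pi(\phi)a_tv=e^{-mt}\pi(\phi_S)a_tu$ with $m\geq k$. This reduces the lemma to the case $k=0$.

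The elements $\Ad(n^{-1})D$, $n\in N$, lie in a finite-dimensional subspace of $\cU(\fg)=\cU(\fn)\,\cU(\bar\fp)$.
So we can write them as a finite sum
\[\Ad(n^{-1})D=\sum_jf_j(n)\,S_jT_j,\]
where $f_j\in C^\infty(N)$, $S_j\in\cU(\fn)$, $T_j\in\cU(\bar\fp)$ and $[h,T_j]=m_jT_j$ with $m_j\geq0$. Hence
\[D\,\pi(\phi)a_tv=\sum_j\pi(\phi f_j)S_jT_j\,a_tv=\sum_je^{-m_jt}\,\pi\big((\phi f_j)_{S_j}\big)\,a_tT_jv.\]
Each term has norm $O(e^{ct})$.
\end{proof}

\begin{proposition}\label{P:surjective}
Let $\lambda\in\mathbb C$ and $k\geq0$ satisfy $k>c-\Re\lambda$. If $Z$ is a closed $AN$-stable subspace of
$\overline{\fn^kE}$, then
\[Z=(\lambda-h)Z+\fn Z.\]
\end{proposition}

\begin{proof}
For $\phi\in C_c^\infty(N)$ and $v\in\fn^kE$, Lemma \ref{L:decay} shows that the integral
\[R_\phi v=\int_0^\infty e^{-\lambda t}\,\pi(\phi)a_tv\,dt\]
converges in $E$.

First, we extend $R_\phi$ to a continuous operator on $E$ that preserves $Z$. By Lemma \ref{L:polynomial} there is a
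polynomial $q\neq0$ with $q(h)E\subset\fn^kE$. Let $m\geq0$ be its order of vanishing at $\lambda$. The function
$\psi(t)=(-t)^me^{-\lambda t}/q^{(m)}(\lambda)$ satisfies
\[q(-d/dt)\,\psi=e^{-\lambda t}.\]
Substitute this into the definition of $R_\phi v$ and integrate by parts. The $j$-th derivative of $\pi(\phi)a_tv$ is
$\pi(\phi)a_th^jv$, and $h^jv\in\fn^kE$, so the boundary terms at infinity vanish by Lemma \ref{L:decay}. We obtain
\begin{equation}\label{Eq:extension}
R_\phi v=\int_0^\infty\psi(t)\,\pi(\phi)a_t\,q(h)v\,dt+\pi(\phi)\,b(h)v,
\end{equation}
where the polynomial $b$ collects the boundary terms at $0$ and depends only on $q$ and $\lambda$. Since
$q(h)E\subset\fn^kE$, the right side converges for {\it every} $v\in E$. We take it as the definition of $R_\phi$ on
$E$. Truncating the integral exhibits $R_\phi$ as a pointwise limit of a sequence of continuous operators preserving
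$Z$. So $R_\phi$ preserves $Z$, and it is continuous by the Banach--Steinhaus theorem.

Second, we compute $(\lambda-h)R_\phi$. Let $\{\xi_j\}$ be a basis of $\fn_0$. For $n\in N$ write
$h-\Ad(n)h=\sum_jy_j(n)\xi_j$, and put $\phi_j=\phi y_j$. Then
$h\pi(\phi)-\pi(\phi)h=\sum_j\xi_j\pi(\phi_j)$, and therefore
\[-\frac{d}{dt}\Big(e^{-\lambda t}\pi(\phi)a_tv\Big)
=(\lambda-h)\,e^{-\lambda t}\pi(\phi)a_tv+\sum_j\xi_j\,e^{-\lambda t}\pi(\phi_j)a_tv.\]
For $v\in\fn^kE$, integration over $t\geq0$ gives
\begin{equation}\label{Eq:resolvent}
\pi(\phi)v=(\lambda-h)R_\phi v+\sum_j\xi_jR_{\phi_j}v.
\end{equation}
By continuity, \eqref{Eq:resolvent} holds on $\overline{\fn^kE}$. Thus $\pi(\phi)Z\subset(\lambda-h)Z+\fn Z$.

Third, choose $\phi$ with $\int_N\phi\,dn=1$, and write $\log n=\sum_jx_j(n)\xi_j$. For $v\in Z$, the fundamental
theorem of calculus gives
\[\pi(\phi)v-v=\sum_j\xi_j\int_N\int_0^1\phi(n)\,x_j(n)\,\exp(s\log n)v\,ds\,dn.\]
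The integrals lie in $Z$. So $v\in\pi(\phi)Z+\fn Z$, and the proposition follows.
\end{proof}

\begin{corollary}\label{C:smooth}
Let $p$ be a nonzero polynomial and $i\geq0$. Then $p(h)$ is surjective on $H_i(\overline{\fn^lV})$ for large $l$.
Consequently, the map $H_i(\overline{\fn^lV})\to H_i(V)$ is zero for large $l$.
\end{corollary}

\begin{proof}
Take $E=\bigwedge^i\fg\otimes V$, which contains $C_i(V)$ as a closed $P$-stable subspace. Choose $k\geq0$ with
$k>c-\Re\lambda$ for every root $\lambda$ of $p$. The space $Z=Z_i(\overline{\fn^lV})$ is closed and $P$-stable, and
by \eqref{Eq:tensor} it lies in $\overline{\fn^kE}$ once $l\geq k+d$. By Proposition \ref{P:surjective}, every linear
factor of $p(h)$ is surjective on $Z/\fn Z$. By \eqref{Eq:Cartan}, $H_i(\overline{\fn^lV})$ is a quotient of
$Z/\fn Z$, which proves the first assertion. For the second, use Lemma \ref{L:polynomial} to choose $p$ with
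$p(h)H_i(V)=0$.
\end{proof}

\section{Casselman's comparison theorem}

\subsection{Comparison of homology}

\begin{theorem}\label{T:comparison}
For every Casselman--Wallach representation $V$ of $G$ and every $i\geq0$, the natural map
$H_i(\fn,V_K)\to H_i(\fn,V)$ is an isomorphism.
\end{theorem}

\begin{proof}
By Lemma \ref{L:continuity}, for each $k$ there is an exact sequence of $\fn$-modules
\[0\longrightarrow\fn^kV_K\longrightarrow\overline{\fn^kV}\longrightarrow V/V_K\longrightarrow0.\]
By naturality, its connecting map factors as
\[H_i(V/V_K)\longrightarrow H_{i-1}(\fn^{k+l}V_K)\longrightarrow H_{i-1}(\fn^kV_K)\]
for every $l\geq0$. The module $\fn^kV_K$ is finitely generated over the Noetherian ring $\cU(\fn)$ by (B), so the
second arrow is zero for large $l$ by Lemma \ref{L:algebraic}. Hence the map
\[H_i(\overline{\fn^kV})\longrightarrow H_i(V/V_K)\]
is onto for every $k$. But it factors through $H_i(V)$, so it is zero for large $k$ by Corollary \ref{C:smooth}. Thus
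$H_i(V/V_K)=0$ for all $i$, and the long exact sequence for $V_K\subset V$ gives the theorem.
\end{proof}

\subsection{Closedness and duality}

\begin{theorem}\label{T:closed}
For each $k\geq0$, the subspace $\fn^kV$ is closed in $V$, and the natural map $V_K/\fn^kV_K\to V/\fn^kV$ is an
isomorphism.
\end{theorem}

\begin{proof}
Theorem \ref{T:comparison} for $i=0$ gives $V=V_K+\fn V$, and by iteration $V=V_K+\fn^kV$. By Lemma
\ref{L:continuity},
\[\overline{\fn^kV}=\big(V_K\cap\overline{\fn^kV}\big)+\fn^kV=\fn^kV_K+\fn^kV=\fn^kV.\]
The isomorphism is now that of Lemma \ref{L:continuity}.
\end{proof}

Let $V'$ be the continuous dual of $V$, and $V_K^*$ the algebraic dual of $V_K$.

\begin{corollary}\label{C:dual}
For each $i\geq0$, the subspace $B_i(V)$ is closed in $C_i(V)$, and restriction induces an isomorphism
$H^i(\fn,V')\to H^i(\fn,V_K^*)$.
\end{corollary}

\begin{proof}
By Corollary \ref{C:smooth}, the continuous map $H_i(V)\to H_i(V/\overline{\fn^lV})$ is injective for large $l$. Its
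target is finite-dimensional and Hausdorff. Hence so is $H_i(V)$, and $B_i(V)$ is closed.

The cochain complex of $V'$ is the continuous dual of $C_\bullet(V)$, a complex of Fr\'echet spaces whose
differentials have closed image. The Hahn--Banach and open mapping theorems give $H^i(\fn,V')=H_i(V)'=H_i(V)^*$. Since
also $H^i(\fn,V_K^*)=H_i(V_K)^*$, the restriction map is the transpose of the isomorphism in Theorem
\ref{T:comparison}.
\end{proof}

\subsection{Other parabolic subgroups}\label{SS:general}

The treatment of the minimal parabolic subgroup is complete. We close by showing that the same method gives
\cite[Theorem 1.1]{Xiao-Yu}. As in that paper, let $G$ have finite index in the real points of a connected reductive
group. Let $LU\supset P$ be a parabolic subgroup with Levi factor $L\supset MA$, and put $K_L=K\cap L$.

\begin{theorem}\label{T:general}
With its quotient topology, $H_i(\fu,V)$ is a Casselman--Wallach representation of $L$. The natural map identifies
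$H_i(\fu,V_K)$ with its space of $K_L$-finite vectors.
\end{theorem}

\begin{proof}
We use two more classical facts. The $(\fl,K_L)$-module $V_K/\fu V_K$ is a Harish-Chandra module
\cite[Proposition 2.24]{Hecht-Schmid}. By Casselman's subrepresentation theorem \cite[\S3.8]{Wallach1}, a nonzero
Harish-Chandra module for $L$ has nonzero $(\fn\cap\fl)$-coinvariants. Put $X_k=V_K/\fu^kV_K$ and
$Y_k=V/\overline{\fu^kV}$.

First, $Y_k$ is a Casselman--Wallach representation of $L$ with Harish-Chandra module $X_k$. This is
\cite[Theorem 13.1]{Chan-Wu-Yu-Zhang}; we include a proof. The module $X_k$ is filtered by quotients of
$\fu^{\otimes j}\otimes X_1$, $j<k$, so it is a Harish-Chandra module. Its image in the smooth moderate growth
representation $Y_k$ is dense, hence equal to $(Y_k)_{K_L}$. Let $J$ be the kernel of $X_k\to Y_k$. For each $j$, the
space $\fu^kV_K+\overline{\fn^jV}$ is closed, because $\overline{\fn^jV}$ has finite codimension. It therefore
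contains $\overline{\fu^kV}$, and Lemma \ref{L:continuity} gives $J\subset\fn^jX_k$. By (D), $J=\fn J$. So $J/\fu J$
has no $(\fn\cap\fl)$-coinvariants and vanishes. Thus $J=\fu^kJ=0$.

Second, take $h\in\fa_0$ central in $\fl$, with eigenvalues $\leq-1$ on $\fu$. Statement (C), Lemma
\ref{L:polynomial} and all of \S\ref{S:average} hold, with the same proofs, when $N$, $\fn$, $\fm+\fa$ and $\bar\fp$
are replaced by $U$, $\fu$, $\fl$ and the parabolic subalgebra opposite to $\fl+\fu$. The proof of Lemma
\ref{L:algebraic} shows that $H_i(\fu,\fu^lX)\to H_i(\fu,X)$ is zero for large $l$ if $X$ is finitely generated over
$\cU(\fn)$. Choose $k$ so that the maps
\[H_i(\fu,\fu^kV_K)\to H_i(\fu,V_K),\qquad H_i(\fu,\overline{\fu^kV})\to H_i(\fu,V)\]
vanish. By Lemma \ref{L:polynomial} and the long exact sequence, a nonzero polynomial in $h$ annihilates
$H_{i-1}(\fu,\overline{\fu^kV})$. So Lemma \ref{L:algebraic} and Corollary \ref{C:smooth} give $l\geq k$ such that
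\[H_{i-1}(\fu,\fu^lV_K)\to H_{i-1}(\fu,\fu^kV_K),\qquad
H_{i-1}(\fu,\overline{\fu^lV})\to H_{i-1}(\fu,\overline{\fu^kV})\]
vanish too. The long exact sequences now yield compatible bijections
\begin{align*}
H_i(\fu,V_K)&\longrightarrow\im\big(H_i(\fu,X_l)\to H_i(\fu,X_k)\big),\\
H_i(\fu,V)&\longrightarrow\im\big(H_i(\fu,Y_l)\to H_i(\fu,Y_k)\big).
\end{align*}
By the first step and (A) for $L$, the lower image is a Casselman--Wallach representation whose Harish-Chandra module
is the upper image. The lower bijection is continuous, so $H_i(\fu,V)$ is Hausdorff, hence Fr\'echet. By the open
mapping theorem this bijection is a homeomorphism.
\end{proof}

\end{document}
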